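\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\def\qed{\hfill \rule{.5em}{1em} \medskip}
\newtheorem{example}{Example}
\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\def\R{{\mathbb R}}
\def\Z{{\mathbb Z}}
\def\CP{{\mathbb{CP}}}
\def\tr{\mathop{\rm tr}\nolimits}
\begin{document}

\centerline{\Large{\bf Positive biorthogonal curvature}}
\centerline{\Large{\bf and surgery along circles}}

\vspace{8mm}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Positive biorthogonal curvature is shown to be preserved by surgery along circles
in every dimension $n\geq 4$. Hence it occurs with every finitely presented
fundamental group, and a closed symplectic four-manifold admits it exactly when
it admits positive scalar curvature.
\end{abstract}

\section{Introduction}

A Riemannian manifold of dimension $n\geq 4$ has {\it positive biorthogonal
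curvature} if its sectional curvature $K$ satisfies
\[
K(P)+K(P')>0
\]
whenever $P$ and $P'$ are mutually orthogonal $2$-planes in one tangent space.
The condition lies between positive sectional curvature and positive scalar
curvature; see Seaman \cite{sea} and Costa and Ribeiro \cite{cr}. Bettiol
constructed such metrics on $S^2\times S^2$ \cite{bet1}, and Stupovski and Torres
constructed them on $S^2\times S^3$ and other simply connected five-manifolds
\cite{st}.

For a conformally flat metric the condition is equivalent to positive isotropic
curvature, which strongly restricts the fundamental group. For instance, it
excludes a subgroup $\Z^2$ when $n\geq 5$ \cite{fra}. Positive scalar curvature,
on the other hand, survives surgery in codimension at least three \cite{gl,sy},
and so allows any finitely presented group. Hoelzel extended the surgery theorem
to other curvature conditions, and Bettiol applied this to the present one. Their
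results may be stated as follows.

\begin{theorem}
{\bf (Hoelzel \cite{hoe} and Bettiol \cite{bet2})}
The class of closed $n$-manifolds admitting positive biorthogonal curvature is
closed under surgery along $0$-spheres, in particular under connected sums.
Moreover, a closed simply connected four-manifold of positive scalar curvature is
homeomorphic to a member of this class.
\label{hb}
\end{theorem}

To go beyond free products one needs surgery along circles. Hoelzel's criterion
does not apply there, because the model $S^{n-2}\times\R^2$ has orthogonal pairs
of flat planes. Accordingly, the fundamental groups in this class were not
determined, and even the case of $S^2\times T^2$ was left open in \cite{bet2}.

We prove that surgery along circles is nevertheless always possible
(Theorem \ref{main}). For $n\leq 7$ the corresponding statement for $2$-spheres
is false. It follows that every finitely presented group occurs in every
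dimension $n\geq 4$, and that positive biorthogonal and positive scalar curvature
exist on the same closed symplectic four-manifolds.

The construction grows out of an idea of T{\o}nnesen-Friedman \cite{tf}. She reads
one conformal class on a ruled surface in both orientations, finds a K\"ahler
metric for each, and studies the conformal factor between the two. For Yamabe
minimizers she proves that this factor is constant. We observe that when it is
not constant, its gradient is a source of positive biorthogonal curvature
(Section 2). In Section 3 we confine this source to a band, in any dimension, and
in Section 4 we use the band to close a surgery neck.

\section{K\"ahler Metrics for Both Orientations}

We write $\Delta=-\tr\nabla d$, and we let $m_g(x)$ be the minimum of $K(P)+K(P')$
over all orthogonal pairs of planes at $x$. If $\tilde g=e^{2\phi}g$ and
$E=P\oplus P'$, then by (\cite{besse}, 1.159)
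\begin{equation}
e^{2\phi}\big(\tilde K(P)+\tilde K(P')\big)=K(P)+K(P')
-\tr_E(\nabla d\phi-d\phi\otimes d\phi)-2|d\phi|^2.
\label{conf}
\end{equation}

For the rest of this section let $M$ be an oriented four-manifold. The orthogonal
pairs of planes are given by the bivectors $(\omega^+\pm\omega^-)/\sqrt2$, where
$\omega^\pm$ are arbitrary unit elements of $\Lambda^\pm$. Therefore
\begin{equation}
m_g=\lambda^++\lambda^-,
\label{sum}
\end{equation}
where $\lambda^\pm$ is the least eigenvalue of $W^\pm+s/12$. Reversing the
orientation interchanges the two terms. Each of them is a modified scalar
curvature in the sense of Gursky \cite{gur}: if $\tilde g=u^2g$, then
\begin{equation}
u^2\tilde\lambda^\pm=\lambda^\pm+\frac{\Delta u}{2u}.
\label{half}
\end{equation}

\begin{definition}{\cite{acg}}
A conformal class is ambik\"ahler if it contains K\"ahler metrics $g_+$ and $g_-$
whose complex structures induce opposite orientations.
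\end{definition}

\begin{theorem}
Let $M$ be a closed connected four-manifold with an ambik\"ahler conformal class
for which $g_+$ and $g_-$ have non-negative scalar curvature. The class contains a
metric of positive biorthogonal curvature if and only if $g_+$ and $g_-$ are not
homothetic.
\label{ambi}
\end{theorem}

\noindent{\bf Proof:}
Orient $M$ by $g_+$, and choose $g$ and $\varphi$ so that $g_\pm=e^{\pm2\varphi}g$.
On a K\"ahler surface the eigenvalues of $W^++s/12$ are $s/4,0,0$. So $\lambda^+$
vanishes for $g_+$ and $\lambda^-$ vanishes for $g_-$. By (\ref{half}), the
metric $g$ has
\[
\lambda^\pm=\mp\frac12\Delta\varphi+\frac12|d\varphi|^2 .
\]
The linear terms cancel in (\ref{sum}), which leaves
\begin{equation}
m_g=|d\varphi|^2,\qquad m_{u^2g}=u^{-3}(\Delta+|d\varphi|^2)u.
\label{gain}
\end{equation}
If $\varphi$ is not constant, the first eigenvalue of $\Delta+|d\varphi|^2$ is
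positive, and we take $u$ to be a positive eigenfunction. If $\varphi$ is
constant, then $m_{u^2g}\leq0$ at a minimum of $u$.
\qed

\begin{example}
Let $(\Sigma,h)$ be a closed oriented surface with area form $\omega_h$. Let
$\vartheta$ be a connection form on a non-trivial circle bundle over $\Sigma$,
with $d\vartheta=f\omega_h$ for a constant $f\neq0$. On the associated
$S^2$-bundle put
\[
g=h+d\theta^2+\sin^2\theta\;\vartheta^2,\qquad \varphi=-\frac f2\cos\theta .
\]
Then $e^{\pm2\varphi}g$ are K\"ahler metrics of Calabi type \cite{cal,acg}, with
K\"ahler forms $e^{\pm2\varphi}(\omega_h\pm\sin\theta\,d\theta\wedge\vartheta)$.
The fiber-wise antipodal map interchanges them. If $h$ is scaled up, then $f$ and
the curvature of $h$ tend to zero, and both scalar curvatures tend to $2$. So
Theorem \ref{ambi} applies to both orientable $S^2$-bundles over $\Sigma$, and in
particular to $S^2\times T^2$.
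\label{ruled}
\end{example}

\section{Twisted Sphere Bundles}

Now let $n\geq4$ be arbitrary, and let $(S,g_S)$ be the unit sphere of dimension
$n-2$. We consider metrics on the product of a surface with $S$. At a given point
let $e_1,e_2$ be an orthonormal basis of the orthogonal complement of $TS$. The
unit bivector of a plane can be written
\[
P=p\,e_1\wedge e_2+e_1\wedge U_1+e_2\wedge U_2+v,\qquad
U_i\in TS,\quad v\in\Lambda^2TS .
\]
The relation $P\wedge P=0$ gives
\begin{equation}
U_1\wedge U_2=p\,v.
\label{pl}
\end{equation}
For $n=4$ this says that the self-dual and anti-self-dual parts of $P$ have equal
length. It will produce, in all dimensions, the cancellation that led to
(\ref{gain}).

Let $P'$ be orthogonal to $P$, with components $p',U_i',v'$, and set
\[
\tau^2=|v|^2+|v'|^2,\qquad a_i=p^2+p'^2+|U_i|^2+|U_i'|^2 .
\]
Then $a_i\leq1$, since $a_i$ is the squared length of the projection of $e_i$ to
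$P\oplus P'$. From $|P|=|P'|=1$ we get
\begin{equation}
\tau^2=p^2+p'^2+(1-a_1)+(1-a_2).
\label{tau}
\end{equation}
In particular
\begin{equation}
p^2+p'^2\leq\tau^2,\qquad 1-\tau^2\leq|U_1|^2+|U_1'|^2\leq1 .
\label{tau2}
\end{equation}

We first deal with untwisted metrics.

\begin{lemma}
Let $h$ be a metric of Gauss curvature $K_h\geq-1$ on a surface, and let $\phi$ be
a function on the surface such that
\[
\nabla d\phi-d\phi\otimes d\phi\geq-h,\qquad \Delta\phi>|d\phi|^2 .
\]
Then $e^{2\phi}(h+g_S)$ has positive biorthogonal curvature.
\label{flat}
\end{lemma}

\noindent{\bf Proof:}
For the product metric, (\ref{tau}) gives
\[
K(P)+K(P')=\tau^2+K_h(p^2+p'^2)\geq 2-a_1-a_2 .
\]
Choose $e_1,e_2$ to diagonalize $\nabla d\phi-d\phi\otimes d\phi$, with eigenvalues
$T_i\geq-1$. The right hand side of (\ref{conf}) is then at least
\[
\sum_i(1+T_i)(1-a_i)-T_1-T_2-2|d\phi|^2\geq\Delta\phi-|d\phi|^2>0 .
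\]
\qed

Lemma \ref{flat} requires $e^\phi$ to be superharmonic. Along a surgery neck
$e^\phi$ will be decreasing, so it cannot be continued superharmonically over a
disc closing the neck. The next lemma allows the slope of $\phi$ to change sign.
We twist the sphere as in Example \ref{ruled}, using each coordinate rotation in
turn. A small deformation of the fibers then spreads the resulting gain over all
directions.

\begin{lemma}
There are a number $L>0$ and a smooth function $w$, compactly supported in
$(-L,L)$ and with $\int w>0$, having the following property. Let $\phi$ be a
smooth function on $[-L,L]$ with $\phi''<w$. Then for all small $\epsilon>0$ there
is a metric of positive biorthogonal curvature on $[-L,L]\times\R\times S$ which
equals
\[
e^{2\epsilon^2\phi(y)}(dy^2+dt^2+g_S)
\]
near $y=\pm L$ and is invariant under translation of $t\in\R$.
\label{band}
\end{lemma}

\noindent{\bf Proof:}
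Let $\xi_1,\dots,\xi_N$ be the Killing fields $x_a\partial_b-x_b\partial_a$, $a<b$,
of $S\subset\R^{n-1}$. We identify them with one-forms by $g_S$. They satisfy
\[
|\xi_j|\leq1,\qquad \sum_j\xi_j\otimes\xi_j=g_S .
\]
Choose an even, smooth, compactly supported function $\beta$ on $\R$ with
$\int\beta^2>4N\int\beta'^2$. Any bump function has this property once it is
stretched enough. Put
\[
f_j(y)=\beta(y-y_j)-\beta(y+y_j),
\]
where the $y_j$ are chosen so that these $2N$ translates have disjoint supports.
Take $L$ so that all the supports lie in $(-L,L)$, and define
\[
q=\frac1{4N}\sum_jf_j^2,\qquad w=q-\sum_jf_j'^2,\qquad \xi=\sum_jf_j\xi_j .
\]
Then $\int w>0$. Since the supports are disjoint, the $y$-derivative of $\xi$
satisfies $|\xi'|^2\leq\sum f_j'^2$.

Each $f_j$ is odd, so $\xi=\Xi'$ for a path $\Xi(y)$ of Killing fields with compact
support in $(-L,L)$. Each function $\frac12f_j^2-2q$ is even and has integral zero,
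so it equals $k_j''$ for a function $k_j$ with compact support in $(-L,L)$. The
path of symmetric tensors $k=\sum k_j\,\xi_j\otimes\xi_j$ on $S$ then satisfies
\begin{equation}
\frac14\,\xi\otimes\xi-\frac12\,k''=q\,g_S .
\label{spread}
\end{equation}

Consider the metric which restricts to $g_S+\delta k(y)$ on the spheres, and for
which $\partial_y$ and $\partial_t+\epsilon\Xi$ are orthonormal and orthogonal to
the spheres. Let $g_{\epsilon,\delta}$ be this metric multiplied by
$e^{2\delta\phi}$. We claim that $g_{\epsilon,\epsilon^2}$ has the required
properties. Only its curvature has to be checked.

Identify the tangent spaces of $g_{\epsilon,\delta}$ isometrically with those of
the product $g_{0,0}$, smoothly in $(\epsilon,\delta)$. We do this so that $TS$ is
preserved and the unit vectors $e_1,e_2$ along $\partial_y$ and
$\partial_t+\epsilon\Xi$ correspond. Taylor's formula gives
\begin{equation}
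K_{\epsilon,\epsilon^2}(P)=K_{\epsilon,0}(P)+\epsilon^2\dot K(P)+O(\epsilon^3),
\qquad \dot K=\partial_\delta K_{0,\delta}|_{\delta=0}.
\label{taylor}
\end{equation}
Here and below the constants are uniform in the point and the planes, because
nothing depends on $t$ and $[-L,L]\times S$ is compact.

The metric $g_{\epsilon,0}$ is a Riemannian submersion over a flat strip, with
totally geodesic round fibers, and $[e_1,e_2]=\epsilon\xi$. Let
$\Omega(U,V)=\langle\nabla^S_U\xi,V\rangle$, which is a two-form on $S$. For
$U,V,W\in TS$, O'Neill's formulas (\cite{besse}, 9.28) give
\[
\begin{array}{rclrcl}
R(e_i,U,e_i,V)&=&\frac{\epsilon^2}4\langle\xi,U\rangle\langle\xi,V\rangle,&
R(e_1,e_2,e_1,e_2)&=&-\frac{3\epsilon^2}4|\xi|^2,\\[4pt]
R(e_1,U,e_2,V)&=&\frac\epsilon2\,\Omega(U,V),&
R(e_1,e_2,U,V)&=&\epsilon\,\Omega(U,V),\\[4pt]
R(e_1,e_2,e_1,U)&=&\frac\epsilon2\langle\xi',U\rangle,&
R(e_1,e_2,e_2,U)&=&\frac{\epsilon^2}2\langle[\Xi,\xi],U\rangle .
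\end{array}
\]
Moreover $R(U,V,W,e_i)=0$, and the purely vertical components are those of $S$.
The terms of $K_{\epsilon,0}(P)$ that involve $\Omega$ are
$\epsilon\Omega(U_1,U_2)+2\epsilon p\,\Omega(v)$. By (\ref{pl}) their sum is
$3\epsilon p\,\Omega(v)$. Hence
\begin{equation}
K_{\epsilon,0}(P)=|v|^2+3\epsilon p\,\Omega(v)+\epsilon p\langle\xi',U_1\rangle
+\frac{\epsilon^2}4\sum_i\langle\xi,U_i\rangle^2+O(\epsilon^2|p|).
\label{twist}
\end{equation}

Next we compute $\dot K$. The metric $dy^2+dt^2+g_S+\delta k$ splits off the
$t$-line, and has
\[
R(e_1,U,e_1,U)=-\frac\delta2k''(U,U)+O(\delta^2).
\]
The conformal factor contributes $-2\phi|v|^2-\phi''(p^2+|U_1|^2)$ to $\dot K(P)$.
Therefore
\begin{equation}
\dot K(P)=-\frac12k''(U_1,U_1)-\phi''|U_1|^2+O(|p|+|v|).
\label{dot}
\end{equation}

Insert (\ref{twist}) and (\ref{dot}) in (\ref{taylor}), discard the non-negative
term containing $U_2$, and use (\ref{spread}). For $K=K_{\epsilon,\epsilon^2}$ we
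obtain
\begin{eqnarray*}
K(P)&\geq&|v|^2-C\epsilon|p||v|-\epsilon|p||U_1||\xi'|
+\epsilon^2(q-\phi'')|U_1|^2\\
&&{}-C\epsilon^2(|p|+|v|)-C\epsilon^3 .
\end{eqnarray*}
Now add the same inequality for $P'$. By (\ref{tau2}) and the Cauchy--Schwarz
inequality, $|p||U_1|+|p'||U_1'|\leq\tau$. So, with a larger $C$,
\[
K(P)+K(P')\geq(1-C\epsilon)\tau^2-\epsilon\tau|\xi'|
+\epsilon^2(q-\phi'')-C\epsilon^2\tau-C\epsilon^3 .
\]
We have $\epsilon\tau|\xi'|\leq\frac14\tau^2+\epsilon^2|\xi'|^2$ and
$C\epsilon^2\tau\leq\frac14\tau^2+C^2\epsilon^4$. Once $C\epsilon\leq\frac12$, it
follows that
\[
K(P)+K(P')\geq\epsilon^2(w-\phi'')-2C\epsilon^3 .
\]
The function $w-\phi''$ has a positive minimum on $[-L,L]$, so the right hand
side is positive for small $\epsilon$.
\qed

\section{Surgery Along Circles}

Let $g_0=dt^2+dr^2+r^2g_S$ be the flat metric on $(\R/\ell\Z)\times\R^{n-1}$, where
$r$ is the distance from the central circle. We begin with the piece that is to
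be glued in.

\begin{lemma}
There is an $\alpha\in(0,1)$, depending only on $n$, with the following property.
For all $\ell>0$ and $r_*>0$, the metric $r^{-2\alpha}g_0$ on $\{r\geq r_*\}$
extends to a metric of positive biorthogonal curvature on
\[
\{r\geq r_*\}\cup(D^2\times S),
\]
where the two boundaries are identified by the identity of $S^1\times S$.
\label{cap}
\end{lemma}

\noindent{\bf Proof:}
Let $L$ and $w$ be as in Lemma \ref{band}, and put $I=\int w$. Choose a smooth
function $\chi\geq0$ with $\chi=0$ for $y\leq-L-2$ and $\chi=1$ for $y\geq-L-1$.
Define $\phi$ on $(-\infty,L]$ by
\[
\phi''=w-c\chi,\qquad \phi(y)=-Iy/2\quad\mbox{for }y\leq-L-2,
\]
where $c>0$ is so small that $\phi'(L)>0$. Choose also a smooth non-increasing
function $\kappa$ with $\kappa=1$ for $y\leq-L-1$ and $\kappa=0$ for $y\geq-L$. Let
\[
h=dy^2+b(y)^2dt^2,\qquad b'=\kappa b,\quad b(-L)=1 .
\]
Then $K_h=-\kappa'-\kappa^2\geq-1$. On $\{y\leq-L\}$ the tensors $d\phi$ and
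$\nabla d\phi$ are bounded, and
\[
\Delta\phi=c\chi-\kappa\phi'\geq\min(c,I/2).
\]
So Lemma \ref{flat} applies there to $\epsilon^2\phi$ when $\epsilon$ is small. On
$[-L,L]$ we have $\phi''<w$, and Lemma \ref{band} applies. The two metrics fit
together to a $t$-invariant metric of positive biorthogonal curvature on
$(-\infty,L]\times\R\times S$.

Fix $\epsilon$ so small that, in addition, $\alpha=1-\epsilon^2I/2$ is positive
and the slope $\eta=\epsilon^2\phi'$ satisfies
\begin{equation}
0<\eta<\frac1{10},\qquad -\frac12<\eta'<-\eta^2
\label{slope}
\end{equation}
near $y=L$. For $y\leq-L-2$ put $r=1/b(y)$. Then $h=r^{-2}(dr^2+dt^2)$, and our
metric is a constant multiple of $r^{-2\alpha}g_0$. No choice so far depends on
$\ell$.

Now divide by $t\mapsto t+\ell$. It remains to close the end $y=L$. Continue the
flat cylinder to $y=L+1$, and attach there a rotationally symmetric disc $D$ of
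non-negative curvature with a flat cylindrical collar. Let $\psi$ be a
rotationally symmetric function on $D$ with $\Delta\psi=1$. On the collar
$\psi''=-1$, and $\psi'>0$ by the divergence theorem. If $\delta>0$ is small, then
$\delta\psi$ satisfies the hypotheses of Lemma \ref{flat} on $D$. Its slope then
satisfies (\ref{slope}) on the collar, and the value $\eta_1$ of this slope at
$L+1$ is less than $\eta(L)/2$.

The two slopes can be joined across $[L,L+1]$ subject to (\ref{slope}). Indeed,
the solution of $\eta'=-2\eta^2$ with value $\eta_1$ at $L+1$ stays below $2\eta_1$
on this interval. Starting from $\eta(L)$, follow a line of slope $-\frac14$ until
it meets this solution, then follow the solution, and round off the corners.
Integrating $\eta$ gives a function which joins $\epsilon^2\phi$ to $\delta\psi$
plus a constant. On a flat cylinder (\ref{slope}) implies the hypotheses of
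Lemma \ref{flat}, so the biorthogonal curvature stays positive.

This proves the lemma for one value of $r_*$ and all $\ell$. Dilations of $(t,r)$
are homotheties of $r^{-2\alpha}g_0$, so it holds for all $r_*$.
\qed

The main result follows by attaching this piece to a given manifold. The neck is
opened by a conformal change, as in the connected sum construction of Micallef
and Wang \cite{mw}.

\begin{theorem}
Let $(M,g)$ be a closed manifold of dimension $n\geq4$ with positive biorthogonal
curvature, and let $M'$ be obtained from $M$ by surgery along a framed circle
$\gamma$. Then $M'$ has a metric of positive biorthogonal curvature, which can be
taken to agree with $g$ outside any given neighborhood of $\gamma$.
\label{main}
\end{theorem}

\noindent{\bf Proof:}
Make the framing orthonormal, and let $(t,x)\in(\R/\ell\Z)\times\R^{n-1}$ be the
corresponding Fermi coordinates, with $t$ the arc length of $\gamma$. Then $r=|x|$
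is the distance from $\gamma$, and $g=g_0$ along $\gamma$. We have
\[
\nabla dr=r^{-1}\Pi+O(1),
\]
where $\Pi$ is the orthogonal projection onto the tangent spaces of the spheres on
which $t$ and $r$ are constant. These spheres have codimension two and are
orthogonal to $\nabla r$. So if $E$ is a tangent four-plane and $z\in[0,1]$ is the
squared length of $dr|_E$, then $\tr_E\Pi\geq3-z$.

Let $a(r)\in[0,1]$ be a smooth function with $\dot a:=-ra'\geq0$, and let $\phi(r)$
satisfy $\phi'=-a/r$. Then
\[
r^2(\nabla d\phi-d\phi\otimes d\phi)=(a+\dot a-a^2)\,dr^2-a\Pi+O(ra).
\]
The last two terms in (\ref{conf}), multiplied by $r^2$, are therefore at least
\[
3a-2a^2-(2a-a^2+\dot a)z-Cra,
\]
where $C$ depends only on $g$ and $\gamma$. This is smallest for $z=1$. Hence
$\tilde g=e^{2\phi}g$ satisfies
\begin{equation}
e^{2\phi}m_{\tilde g}\geq m_g+\frac{a(1-a-Cr)-\dot a}{r^2}.
\label{neck}
\end{equation}

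Let $\alpha$ be as in Lemma \ref{cap}, and take $r_0$ so small that
$Cr_0\leq(1-\alpha)/3$ and the tube $\{r\leq r_0\}$ lies in the given neighborhood.
Let $\zeta$ be a smooth non-increasing function which equals $1$ near
$[0,\frac12]$ and $0$ near $[1,\infty)$. For $r\geq r_0/2$ put $a=\mu\zeta(r/r_0)$,
and take $\phi=0$ for $r\geq r_0$. If $\mu\in(0,\alpha)$ is small, the right hand
side of (\ref{neck}) is positive in this region, since $m_g>0$. As $r$ decreases
further, let $a$ grow from $\mu$ to $\alpha$ subject to
\[
0\leq\dot a\leq(1-\alpha)a/3,
\]
and keep it constant afterwards. This is possible because $-\log r$ ranges over a
half-line. Here the numerator in (\ref{neck}) is at least $(1-\alpha)a/3$. Thus
$\tilde g$ has positive biorthogonal curvature on $M\setminus\gamma$, and near
$\gamma$ it is a constant multiple of $r^{-2\alpha}g$.

For small $\rho>0$, replace $g$ in this last expression by
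\[
g_\rho=g+\zeta(r/\rho)(g_0-g).
\]
The coefficients of $g-g_0$ are smooth and vanish along $\gamma$. So in the
coordinates $(t,x)/\rho$, and after constant rescaling, the metric
$r^{-2\alpha}g_\rho$ on $\{\rho/2\leq r\leq\rho\}$ differs by $O(\rho)$ in $C^2$
from $r^{-2\alpha}g_0$ on $\{\frac12\leq r\leq1\}$. For the latter metric $m$ has a
positive lower bound, by (\ref{neck}) with $g=g_0$ and $C=0$. Positivity is
therefore preserved when $\rho$ is small.

On $\{0<r\leq\rho/2\}$ the metric is now a constant multiple of $r^{-2\alpha}g_0$.
Remove $\{r<\rho/4\}$ and apply Lemma \ref{cap} with $r_*=\rho/4$. The resulting
manifold is $M'$.
\qed

\begin{theorem}
For every $n\geq4$ the following manifolds admit positive biorthogonal curvature.
\begin{enumerate}
\item The boundary of any compact $(n+1)$-manifold built from handles of index at
most two.
\item The unit sphere bundle of any vector bundle of rank $n-1$ over a closed
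surface, for example $S^{n-2}\times T^2$ and $S^{n-2}\times S^2$.
\item For every finitely presented group $\pi$, some closed oriented $n$-manifold
with fundamental group $\pi$.
\end{enumerate}
\label{groups}
\end{theorem}

\noindent{\bf Proof:}
A boundary as in 1 arises from round spheres by surgeries along $0$-spheres and
circles, so Theorems \ref{hb} and \ref{main} apply. A disc bundle over a surface
is built from handles of index at most two, which gives 2. For 3, attach to
$D^{n+1}$ an oriented $1$-handle for each generator of $\pi$ and a $2$-handle for
each relation. The dual handles have index at least $n-1\geq3$, so the boundary
also has fundamental group $\pi$.
\qed

Theorem \ref{main} does not extend to surgery along $2$-spheres when
$4\leq n\leq7$. If it did, then $S^{n-3}\times T^3=\partial(D^{n-2}\times T^3)$
would have positive biorthogonal curvature. Write $K_{ij}$ for the sectional
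curvatures in an orthonormal frame. Averaging the inequalities $K_{ab}+K_{cj}>0$,
where $\{a,b,c\}=\{1,2,3\}$ and $j>3$, gives
\[
K_{12}+K_{13}+K_{23}+\frac1{n-3}\sum_{i\leq3<j}K_{ij}>0 .
\]
For $n\geq5$, averaging over disjoint pairs of its terms shows that
$\sum_{i\leq3<j}K_{ij}>0$ as well. Hence $\sum_{i\leq3}\sum_{j>i}K_{ij}>0$ in every
frame. Brendle, Hirsch and Johne \cite{bhj} proved that $S^{n-3}\times T^3$ has no
such metric for $n\leq7$.

Finally we compare with scalar curvature in dimension four. Put
$Z=\CP_2\#\overline{\CP}_2$.

\begin{theorem}
Let $M$ be a closed connected oriented four-manifold with fundamental group $\pi$.
\begin{enumerate}
\item If $M$ is symplectic, then it admits positive biorthogonal curvature if and
only if it admits positive scalar curvature.
\item If the image of $[M]$ in $H_4(\pi;\Z)$ is zero, then $M\#kZ$ admits positive
biorthogonal curvature for all large $k$.
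\end{enumerate}
\label{four}
\end{theorem}

\noindent{\bf Proof:}
Positive biorthogonal curvature implies positive scalar curvature. Conversely, by
Liu \cite{liu} and Ohta and Ono \cite{oo}, a closed symplectic four-manifold of
positive scalar curvature is diffeomorphic to $\CP_2$ or an $S^2$-bundle over a
surface, blown up a finite number of times. So 1 follows from Theorems \ref{hb}
and \ref{groups}.

For 2 we use a theorem of Kreck \cite{kre} on closed oriented four-manifolds with
fundamental group $\pi$ and non-spin universal cover. Two such manifolds become
diffeomorphic after connected sums with copies of $S^2\times S^2$ if they have the
same signature and the same image of the fundamental class in $H_4(\pi;\Z)$.

The four-manifold constructed for part 3 of Theorem \ref{groups} bounds a manifold
with the same fundamental group, so its class in $H_4(\pi;\Z)$ is zero. Add to it
at least one copy each of $\CP_2$ and $\overline{\CP}_2$, so as to obtain a
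manifold $X$ with the signature of $M$. Kreck's theorem applies to $M\#Z$ and $X$.
Since $Z\#(S^2\times S^2)\cong Z\#Z$, we get $M\#kZ\cong X\#lZ$ for some $k$ and
$l$. By Theorem \ref{hb} the right hand side admits positive biorthogonal
curvature, and it still does after further copies of $Z$ are added.
\qed

According to the recent preprint \cite{oai}, positive scalar curvature forces the
image of the fundamental class in $H_4(\pi;{\mathbb Q})$ to vanish. Granting this,
part 2 has a converse whenever $H_4(\pi;\Z)$ is torsion-free. For such groups, some
$M\#kZ$ admits positive biorthogonal curvature exactly when some $M\#kZ$ admits
positive scalar curvature. We do not know whether the two conditions hold on the
same closed four-manifolds in general.

\end{document}
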